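\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2cm]{geometry}
\newcommand{\bb}{b\bar{b}}
\newcommand{\tr}{\mathrm{Tr}}
\title{A zero of the $W+b\bar{b}$ background to boosted Higgs $\rightarrow b\bar{b}$\\ in vector-boson associated production}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Measurements of $H\to\bb$ in boosted $VH$ production face an irreducible background from $V+\bb$. We show that the amplitude for $q\bar q'\to W(\ell\nu)+\bb$ vanishes in a configuration where the decay distribution of the signal is maximal. The zero exists at every transverse momentum and, for massless quarks, at every loop order in QCD. At leading order, including the $b$-quark mass and both neutrino solutions, the ratio of signal to $W+\bb$ at an observable point next to the zero is $28-133$ times its decay-averaged value for $p_T(W)=200-600$~GeV. We prove that this factor cannot exceed $3.6$ in any selection which ignores the azimuth of either decay plane, a class that includes analyses of the vector-boson polarisation. The leading-order top-quark background can be removed at the same point by a soft-jet veto. Over the full angular range and at large boost, the correlation of the decay planes raises the optimal $S^2/B$ against $V+\bb$ by more than 28\% for $Z\to\ell\ell$ and 10\% for $W\to\ell\nu$, beyond what such selections can reach. All results are analytic and at parton level.
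\end{abstract}

\section{Introduction}
\label{sec:intro}

With the decay $H\to\bb$ now established, the aim in the $VH$ channel is to measure it precisely, and differentially in the transverse momentum of the vector boson $V$. ATLAS has observed $WH$ and $ZH$ production separately in this mode, at $5.3\sigma$ and $4.9\sigma$~\cite{atlas24}, and CMS has also measured differential cross sections~\cite{cms23}. These analyses make use of the boosted region identified in~\cite{bdrs}.

Butterworth, Ochoa and Scanlon~\cite{bos} compared resolved and substructure selections for $WH$ at 14~TeV. They found a signal-to-background ratio of $15-22\%$ in every bin of $p_T(W)$, with either method. Almost two thirds of their background comes from top quarks, and could be reduced by better flavour tagging. Nearly all the rest is $W+\bb$, which has the same final state as the signal and is about twice as large.

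Several ways of reducing $V+\bb$ have been studied. Plehn, Schichtel and Wiegand computed the maximum parton-level significance for $ZH$ numerically~\cite{madmax}, and colour flow provides further discrimination~\cite{ring}. Closest to the present work, Gon\c{c}alves and Nakamura~\cite{gn} used the full angular distribution of the leptons, and found that it saves up to about 15\% in luminosity in a hadron-level study of $ZH$. ATLAS includes a lepton polar angle in its discriminant~\cite{atlas20}. A polarisation analysis of this kind treats the vector boson alone. In the background, however, its spin is correlated with that of the gluon which produces the $\bb$ pair.

The ingredients needed to describe this correlation are known. Helicity amplitudes for two decaying vector bosons~\cite{gk} and the correlations of their decay planes~\cite{dkr,cfhl} have a long history, as does the effect of the neutrino ambiguity on these angles~\cite{prw}. Gluon polarisation has recently been measured inside jets~\cite{cmsspin}. Tree-level zeros are known in processes with photon emission~\cite{mss,hs}. We are not aware that the zero described below has been noted, or that its consequences for $VH$ have been derived.

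We show that the correlation makes the $W+\bb$ amplitude vanish, by a selection rule similar to Furry's theorem~\cite{furry}. We then derive upper limits on the performance of all selections which ignore the correlation, and show that selections which use it exceed these limits, both in purity and in significance. The comparison is made with optimal selections at leading order (LO). No events are simulated, and we do not give a new hadron-level projection.

\section{Kinematics and Selection}
\label{sec:sel}

The beam is along $z$, and the vector boson has transverse momentum $p>0$ along $x$. The $\bb$ system recoils along $-x$. We label these two systems 1 and 2, with momenta $k_i$, masses $m_i$, rapidities $y_i$ and transverse masses $E_i=(p^2+m_i^2)^{1/2}$. It is convenient to define
\begin{equation}
\begin{gathered}
\Delta=y_1-y_2,\qquad D=E_1E_2,\qquad F_i=E_i^2+m_i^2,\\
\sigma=p\sinh\Delta,\qquad \kappa=D+p^2\cosh\Delta .
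\end{gathered}
\end{equation}
The partonic invariants are $\hat t=-(De^{-\Delta}+p^2)$ and $\hat u=-(De^{\Delta}+p^2)$, and satisfy
\begin{equation}
\hat t\hat u=\kappa^2-p^2\sigma^2=p^2\hat s+m_1^2m_2^2 .
\label{eq:tu}
\end{equation}
We take $m_2=m_H$ and $m_1=m_V$.\footnote{The masses used are $m_H=125$~GeV, $m_W=80.4$~GeV, $m_Z=91.19$~GeV, $m_t=174.3$~GeV and $m_b=4.7$~GeV. The CKM elements $V_{ub}$ and $V_{cb}$ are neglected.} The overall rapidity of the event is integrated over, so that the quark is equally likely to come from either proton.

Each system is brought to rest by a boost along $z$ to zero rapidity, followed by a boost along $x$. These are the Collins--Soper frames~\cite{cs}. The unit vectors $l$ and $n$ are the directions of a charged lepton and of a $b$-quark in the respective frames. The transverse momentum of the lepton in the laboratory is $\frac12(p+E_1l_x,\,m_1l_y)$, so $l_x$, $l_y$ and $|l_z|$ are measurable even for a $W$ boson. The azimuths of the decay planes are defined by
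\begin{equation}
l_z+il_y=\sqrt{1-l_x^2}\,e^{i\phi},\qquad n_z+in_y=\sqrt{1-n_x^2}\,e^{i\psi},\qquad \Phi=\phi+\psi .
\end{equation}
At large boost, $l_x$ and $n_x$ give the momentum sharing in the two decays. The angle $\Phi$ is then the angle, in the rapidity--azimuth plane, between the line joining the two leptons and the line joining the two $b$-jets.

Two configurations are of particular interest:
\begin{itemize}
\item The \emph{null point} has $l=\pm\hat z$, $n=\pm\hat z$ and $\Delta=0$. The two leptons have equal transverse momentum vectors, as do the two $b$-quarks, and the two systems have the same rapidity.
\item The \emph{$W$ point} has $l=\pm\hat z$ and $n=\pm\hat z$, with the charged lepton at the rapidity of the $\bb$ system. It is defined by measured quantities only. Its two neutrino solutions are mirror images, with $\sinh\Delta=\pm m_1/p$, so that both have
\begin{equation}
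\sigma^2=m_1^2,\qquad \kappa=E_1(E_2+p).
\label{eq:wpoint}
\end{equation}
\end{itemize}
In both cases the $b$-quarks each have transverse momentum $p/2$, and are separated by $\Delta R=2\,\mathrm{arsinh}(m_2/p)$. This falls from $1.18$ at $p=200$~GeV to $0.41$ at $600$~GeV, and so lies within the angular acceptance of both selections of~\cite{bos}.

We use two figures of merit. The purity gain $\mathcal R$ of a selection is the ratio of its efficiencies for signal and for $V+\bb$, at fixed $p$ and $\Delta$. It is the factor by which the selection multiplies $S/B$. The significance is given by $\mathcal Z^2=\int s^2/b$, where $s$ and $b$ are the event densities in the variables used. This is the quadrature sum of $S/\sqrt B$ over fine bins. By the Cauchy--Schwarz inequality, no cut or weighting in those variables gives a larger $S/\sqrt B$.

\section{Signal Acceptance}
\label{sec:signal}

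A polarisation vector of $V$ with rest-frame components $(e_x,e_y,e_z)$ has laboratory components
\begin{equation}
\varepsilon^0\pm\varepsilon^z=e^{\pm y_1}e_\pm,\qquad \varepsilon^x+i\varepsilon^y=e_\perp,\qquad
e_\pm=\frac{p\,e_x}{m_1}\pm e_z,\qquad e_\perp=\frac{E_1e_x}{m_1}+ie_y .
\label{eq:pol}
\end{equation}
For a right-handed quark moving along $+z$, the annihilation current contracted with $\varepsilon$ is $-\sqrt{\hat s}\,e_\perp$. The $q\bar q\to VH$ amplitude is therefore proportional to $\sqrt{\hat s}\,e_\perp/(\hat s-m_1^2)$.

Reversing the direction or the chirality of the quark conjugates the coefficients of $e_x$, $e_y$ and $e_z$, up to an overall sign. The sum over the two beam orientations thus acts as a sum over both lepton helicities. It replaces $e_ie_j^*$ by the projector $P=\mathbf 1-ll^T$. The Higgs boson decays isotropically, so the decay distribution, normalised to unit average, is
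\begin{equation}
\rho_S=\frac{3}{2F_1}\left[E_1^2(1-l_x^2)+m_1^2(1-l_y^2)\right]\le\frac32 .
\label{eq:sig}
\end{equation}
This agrees with Eq.~(3) of~\cite{gn}. The maximum is reached at $l=\pm\hat z$, and hence at both the null point and the $W$ point.

\section{Background Estimation}
\label{sec:bkg}

We first show that \emph{for massless external quarks, at lowest order in the electroweak couplings and at any loop order in QCD, all helicity and colour amplitudes for $u\bar d\to\ell^+\nu\,\bb$ vanish at the null point.}

The amplitude is the lepton current contracted with
\begin{equation}
\mathcal H^\mu=\langle \bb,\mathrm{out}|J^\mu(0)|u\bar d,\mathrm{in}\rangle,\qquad J^\mu=\bar d_L\gamma^\mu u_L .
\end{equation}
Work in the frame with $y_1=y_2=0$. The lepton current is orthogonal to $l$ in the $W$ rest frame, so it has no $z$ component there. A boost along $x$ preserves this, and only $\mathcal H^0$, $\mathcal H^x$ and $\mathcal H^y$ contribute.

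Let $U$ be the product of $CP$, a rotation by $\pi$ about the beam, and the exchange $u\leftrightarrow d$. This is a symmetry of perturbative QCD with massless $u$ and $d$ quarks. It reverses helicities and the $z$ components of momenta. The operators $J^0$, $J^x$ and $J^y$ are odd under $U$, and so is $\bar b\gamma^yb$.

At the null point the reflection $z\to-z$ exchanges the two incoming momenta, and also exchanges the momenta of the $b$ and the $\bar b$. Chirality conservation requires opposite helicities within each pair. Hence $U$ maps each pair state to itself, up to a phase and the exchange of its two colour indices. The phases are fixed by the free-field matrix elements $\langle0|J^y|u\bar d\rangle$ and $\langle\bb|\bar b\gamma^yb|0\rangle$. These are non-zero, because each pair is separated along $z$, and they are symmetric in colour. Both operators are odd, so both phases are $-1$.

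With colours $i,j$ for $u,\bar d$ and $k,h$ for $b,\bar b$, the only invariant tensors are $\delta_{ij}\delta_{kh}$ and $\delta_{ik}\delta_{jh}$. Each is unchanged by the simultaneous exchange $i\leftrightarrow j$, $k\leftrightarrow h$. It follows that
\begin{equation}
\mathcal H^\mu=(-1)^3\,\mathcal H^\mu=0,\qquad \mu=0,x,y,
\end{equation}
as claimed.\footnote{Infrared divergences are understood to be regulated dimensionally, with four-dimensional external states. This preserves $U$.}

The same proof applies to $W^-$ and to the other light flavours. Omitting the flavour exchange, it applies to $q\bar q\to\ell^+\ell^-\bb$ for $q\ne b$, with a $Z$ or photon attached to any quark line. It does not cover $gg\to Z\bb$. The signal evades the rule because the Yukawa coupling gives the $b$ and $\bar b$ equal helicities, and $U$ exchanges the two such states.

Next we need the background away from the null point. At LO, $W+\bb$ is given by the two diagrams for $q\bar q'\to Vg^*$. Let the gluon have rest-frame polarisation $(g_x,g_y,g_z)$. In analogy with Eq.~\eqref{eq:pol}, put $g_\pm=-p\,g_x/m_2\pm g_z$ and $g_\perp=E_2g_x/m_2+ig_y$.

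For a right-handed quark along $+z$, each diagram is $\sqrt{\hat s}$ times the $(2,1)$ element of a product of three $2\times2$ Weyl matrices, divided by $\hat t$ or $\hat u$. The components $(q^0+q^z,\,q^0-q^z,\,q^x)$ of the exchanged momenta are $(E_2e^{y_2},-E_1e^{-y_1},-p)$ and $(E_1e^{y_1},-E_2e^{-y_2},p)$. Multiplying out gives, without couplings,
\begin{equation}
\frac{\mathcal M}{\sqrt{\hat s}}=\frac{e^{-\Delta}Y_++p\,e_\perp g_\perp}{De^{-\Delta}+p^2}-\frac{e^{\Delta}Y_-+p\,e_\perp g_\perp}{De^{\Delta}+p^2},\qquad
Y_\pm=E_2e_\mp g_\perp+p\,e_\mp g_\pm-E_1e_\perp g_\pm .
\end{equation}
Define $\alpha=m_1e_x+iE_1e_y$ and $\beta=m_2g_x+iE_2g_y$. Expanding in components shows that $Y_\pm=Y_0\mp(\alpha g_z+e_z\beta)$, where $De_\perp g_\perp-pY_0=\alpha\beta+p^2e_zg_z$. Over a common denominator the amplitude becomes
\begin{equation}
\mathcal M=\frac{2\sqrt{\hat s}}{\hat t\hat u}\,e_iT_{ij}g_j,\qquad
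e_iT_{ij}g_j=\sigma\,(\alpha\beta+p^2e_zg_z)-\kappa\,(\alpha g_z+e_z\beta).
\label{eq:amp}
\end{equation}

Reversing the beam or the chirality takes $T$ to $\mp T^*$, so the lepton tensor is again $P$. The $\bb$ tensor is $Q=\mathbf 1-(1-\epsilon)nn^T$, with $\epsilon=4m_b^2/m_2^2=0.005655$. The normalised decay distribution is therefore
\begin{equation}
\rho_B=\frac{9\,\tr(PTQT^\dagger)}{2(2+\epsilon)\,N},\qquad
N=\tr\,TT^\dagger=\sigma^2(F_1F_2+p^4)+\kappa^2(F_1+F_2).
\label{eq:bkg}
\end{equation}
As a check, Eq.~\eqref{eq:tu} gives $N=p^2(\hat t^2+\hat u^2)+2(m_1^2+m_2^2)\hat t\hat u$, which reproduces the known cross section for two vector bosons emitted from a quark line~\cite{bm}.

For $\epsilon=0$ the null point is the only zero of $\rho_B$. A zero requires $e^TT$ to be proportional to the real vector $n$ for every real $e\perp l$. The $x$ and $y$ components of $e^TT$ are $m_2\nu$ and $iE_2\nu$, with $\nu=\sigma\alpha-\kappa e_z$. Their ratio is imaginary, so $\nu$ must vanish for all such $e$. The vector $(\sigma m_1,i\sigma E_1,-\kappa)$ is then proportional to $l$, which forces $\sigma=0$ and $l=\pm\hat z$. Finally $e^TT=-\kappa\alpha\hat z$, so $n=\pm\hat z$.

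The remaining backgrounds of~\cite{bos} are $t\bar t$, $Wt$ and $WZ$. We treat them at LO with narrow widths, taking each tagged jet to be a single massless quark. Pairs from a $Z$ or a hadronic $W$ decay then lie outside the Higgs boson mass window. If a tagged jet came from the same top quark as the leptonic $W$, their invariant mass would be $m_t$. For $n=\pm\hat z$ each tagged jet is opposite to the $W$ in azimuth, and this mass squared is at least $m_W^2+p(E_1+p)$. That exceeds $m_t^2$ for $p\ge200$~GeV.

This leaves the case which dominates in~\cite{bos}: a $b$-quark and a mis-tagged quark from one hadronic top decay, with the third quark missed. Mass-shell conditions constrain a lost particle, an idea used for top backgrounds in~\cite{mt2w}. In the rest frame of the tagged pair they fix the energy $\omega$ of the third quark and the angle of its direction $\hat k$ to $n$:
\begin{equation}
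\omega=\frac{m_t^2-m_2^2}{2m_2},\qquad \hat k\cdot n=\pm\zeta,\qquad \zeta=1-\frac{2m_W^2}{m_t^2-m_2^2}=0.124 .
\end{equation}
For $n=\pm\hat z$, its transverse momentum in the laboratory obeys $k_T^2=\omega^2[(E_2-p\hat k_x)^2/m_2^2-\zeta^2]$. This is smallest at $\hat k_x=\sqrt{1-\zeta^2}$, so
\begin{equation}
k_T\ge k_{\min}=\frac{\omega}{m_2}\left|E_2\sqrt{1-\zeta^2}-p\right| .
\label{eq:kmin}
\end{equation}
Values are given in Table~\ref{tab:purity}. The quark is also central: its rapidity differs from $y_2$ by at most $\mathrm{arsinh}(\omega\zeta/k_{\min})$, which is below $0.9$ for $p=200-400$~GeV. A veto with threshold below $k_{\min}$ therefore removes the whole LO top background at this point. The threshold must be lower than the 20~GeV used in~\cite{bos}. For $p\le300$~GeV it is comparable to that of the 10~GeV track-jets used by ATLAS~\cite{atlas24}.

\section{Angular Distributions and Sensitivity}
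\label{sec:sens}

We begin with the purity. \emph{At any $p$ and $\Delta$, a selection which uses only the lepton angles, or which uses all decay angles except one of $\phi$ and $\psi$, satisfies respectively}
\begin{equation}
\mathcal R\le2\left(1+\frac{m_2^2}{E_1^2}\right),\qquad
\mathcal R\le\frac83\left(1+\frac{m_2^2}{E_1^2}\right).
\label{eq:ceiling}
\end{equation}
These limits hold even if the true neutrino momentum is supplied.

To prove the first, average Eq.~\eqref{eq:bkg} over $n$. The result is $\frac32(1-l^T\Gamma l/N)$, with $\Gamma=\mathrm{Re}\,TT^\dagger$. From Eq.~\eqref{eq:amp}, $\Gamma_{xy}=\Gamma_{yz}=0$ and
\begin{equation}
\Gamma_{yy}=\sigma^2E_1^2F_2+\kappa^2E_1^2,\qquad
\Gamma_{xx}+\Gamma_{zz}=\sigma^2(m_1^2F_2+p^4)+\kappa^2(E_1^2+2m_2^2).
\end{equation}
The matrix $\Gamma$ is positive semidefinite and block diagonal, so $N-l^T\Gamma l$ is at least the smaller of these two expressions. Their $\kappa^2$ coefficients are in the ratio $1+2m_2^2/E_1^2$. Their $\sigma^2$ coefficients differ by $2m_2^2p^2$, and the smaller is at least $p^2E_1^2$. Neither expression can therefore exceed the other by a factor greater than $1+2m_2^2/E_1^2$. Since their sum is $N$, the averaged background is at least $\frac32/(2+2m_2^2/E_1^2)$. Together with $\rho_S\le\frac32$, this gives the first limit.

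For the second, let $C=T^\dagger PT$. The $y$ column of $T$ is $iE_2/m_2$ times the $x$ column, so $C_{yy}\ge C_{xx}$. The average of $\mathbf 1-nn^T$ over $\psi$ is $\mathrm{diag}(1-n_x^2,w_2,w_2)$, with $w_2=(1+n_x^2)/2$. Its trace with $C$ is linear in $n_x^2$, and is at least $\frac12\tr\,C$ at both $n_x^2=0$ and $n_x^2=1$. The average over all $n$ is $\frac23\tr\,C$, so selecting on $n_x$ gains at most a further factor $4/3$. The $b$-quark mass adds an isotropic term, which does not weaken this bound. If $\phi$ is ignored instead, the same argument applies with the two systems exchanged, and gives the smaller limit $\frac83(1+m_1^2/E_2^2)$.

Using both azimuths evades these limits. At $l=\pm\hat z$ and $n=\pm\hat z$ the trace in Eq.~\eqref{eq:bkg} is $F_1(\sigma^2F_2+\epsilon\kappa^2)$, so that
\begin{equation}
\mathcal R=\frac{\rho_S}{\rho_B}=\frac{(2+\epsilon)\left[\sigma^2(F_1F_2+p^4)+\kappa^2(F_1+F_2)\right]}{3F_1\,(\sigma^2F_2+\epsilon\kappa^2)} .
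\label{eq:gain}
\end{equation}
At the null point this is limited only by the $b$-quark mass, and exceeds $4/(3\epsilon)\simeq236$. At the $W$ point, Eq.~\eqref{eq:wpoint} holds for both neutrino solutions, so Eq.~\eqref{eq:gain} describes the observable ratio. Table~\ref{tab:purity} shows that it is more than seven times the larger limit at $200$~GeV, and that it grows with the boost. For scale, the ratio of signal to $W+\bb$ in~\cite{bos} is $0.45$ for the resolved selection and $0.53$ for the substructure selection.

\begin{table}[t]
\centering
\caption{Purity gain against $W+\bb$ at LO. The upper limits are from Eq.~\eqref{eq:ceiling}, and the value at the $W$ point is from Eqs.~\eqref{eq:wpoint} and~\eqref{eq:gain}. The last column is the minimum transverse momentum of the extra quark in the top background.}
\label{tab:purity}
\begin{tabular}{ccccc}
\hline
$p_T(W)$ [GeV] & Lepton angles only & One azimuth ignored & $W$ point & $k_{\min}$ [GeV]\\
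\hline
200 & $<2.68$ & $<3.57$ & 28 & 16.1\\
300 & $<2.33$ & $<3.10$ & 56 & 10.6\\
400 & $<2.19$ & $<2.92$ & 85 & 7.5\\
600 & $<2.09$ & $<2.79$ & 133 & 3.9\\
\hline
\end{tabular}
\end{table}

These are local values, and a finite cut trades purity for rate. From here on we set $\epsilon=0$. Requiring $|l_z|,|n_z|>1-\delta$ replaces both $P$ and $Q$ by $\mathrm{diag}(1-d/2,1-d/2,d)$, with $d=\delta-\delta^2/3$. The signal efficiency is $\frac32\delta^2(1-d/2)$, and at $\Delta=0$ the gain is $\mathcal R=2/(3d)$. For $\delta=0.1$ these are $1.4\%$ and $6.9$. To improve the significance, the whole angular range must be used.

We therefore consider the gain $\mathcal G$ in $\mathcal Z^2$ from adding $\Phi$ to an optimal analysis of $(p,\Delta,l_x,n_x)$. We take the $Vg^*$ background, a fully reconstructed vector boson and no cuts on the decay angles. The only assumption about the parton densities is that the luminosity $\mathcal L(\hat s)=\int dy\,x_1f(x_1)\,x_2f(x_2)$, integrated over the overall rapidity, does not increase with $\hat s$.

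Put $\xi=p\sigma/\kappa$, which runs from $-1$ to $1$, and $w_1=(1+l_x^2)/2$. Also define
\begin{equation}
X_1=E_1^2w_1+m_1^2(1-l_x^2),\qquad X_2=E_2^2w_2+m_2^2(1-n_x^2).
\end{equation}
We average over $\phi$ at fixed $\Phi$, and over $\Phi\to\Phi+\pi$. The trace in Eq.~\eqref{eq:bkg} then takes the form $\kappa^2\bar B\,(1-a\cos2\Phi)$. The constant term follows from the azimuthal averages of $P$ and $Q$. The modulation is the interference of the terms $(e_z\pm ie_y)(g_z\pm ig_y)$ in Eq.~\eqref{eq:amp}, whose coefficients are $\frac14[\sigma(D+p^2)\mp\kappa(E_1+E_2)]$. This gives
\begin{align}
\bar B&=X_1w_2+X_2w_1+\xi^2(X_1X_2+p^4w_1w_2)/p^2,\\
a\bar B&=\tfrac18(E_1+E_2)^2(1-\lambda\xi^2)(1-l_x^2)(1-n_x^2),\qquad \lambda=1+\frac{m_1^2m_2^2}{p^2(E_1+E_2)^2}.
\end{align}
The signal is flat in $\Phi$, and is proportional to $\bar S=1-l_x^2+\tau(1+l_x^2)$, with $\tau=m_1^2/(2E_1^2)$.

Including $\Phi$ multiplies the local contribution to $\mathcal Z^2$ by
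\begin{equation}
\left\langle\frac1{1-a\cos2\Phi}\right\rangle_\Phi=\sum_{k\ge0}c_ka^{2k},\qquad c_k=4^{-k}\binom{2k}{k}.
\label{eq:series}
\end{equation}
Thus $\mathcal G$ is the mean of this series, weighted by the $s^2/b$ of the analysis without $\Phi$. Since $d\hat\sigma/dp^2d\Delta$ folded with the parton densities is proportional to $\mathcal L|\mathcal M|^2/\hat s^2$, this weight is
\begin{equation}
\frac{\mathcal L\,(\hat t\hat u)^2}{\hat s\,(\hat s-m_1^2)^4\kappa^2}\,\frac{\bar S^2}{\bar B}\,d\Delta
=h(\xi)\,(1-\xi^2)^4\,\frac{\bar S^2}{\bar B}\,d\xi,\qquad
h=\frac{\mathcal L\,(\hat t\hat u)^5}{\hat s\,(\hat s-m_1^2)^4\,\Omega\,(D+\Omega)^7}.
\end{equation}
Here $\Omega^2=p^4+\xi^2(D^2-p^4)$, and we used $d\xi/d\Delta=\Omega/\kappa$ and $\hat t\hat u/\kappa=\kappa(1-\xi^2)=D+\Omega$. Both $\hat s$ and $\Omega$ increase with $|\xi|$. By Eq.~\eqref{eq:tu}, $h$ is therefore non-increasing in $|\xi|$.

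To bound the mean, define
\begin{equation}
K=\sum_i(E_i^2+2m_i^2),\qquad a_0=\frac{(E_1+E_2)^2}{2K},\qquad \gamma^2=1+\frac{9m_1^2m_2^2}{p^2K},\qquad r(x)=\frac{1-x^2}{1+x^2}.
\end{equation}
The inequalities $E_i^2w_i\le X_i\le(E_i^2+2m_i^2)w_i$ and $\lambda\le\gamma^2$ imply
\begin{gather}
(E_1^2+E_2^2)(1+\xi^2)\le\frac{\bar B}{w_1w_2}\le K(1+\gamma^2\xi^2)\le K\gamma^2(1+\xi^2),\label{eq:bbounds}\\
a\ge a_0\,r(l_x)\,r(n_x)\,r(\gamma\xi)\qquad\text{for }\gamma|\xi|<1 .
\end{gather}
In the numerator of $\mathcal G-1$ we use the upper bound on $\bar B$ and $\bar S\ge(1+\tau)(1-l_x^2)$, and discard $\gamma|\xi|>1$. In the denominator we use the lower bound on $\bar B$. The integrals now factorise, and can be expressed through
\begin{equation}
I_{k,q}=\int_0^1\frac{(1-x^2)^q}{1+x^2}\,r(x)^{2k}dx=2^{q-1}J_{2k+q,q},\qquad
J_{j,q}=\int_0^{\pi/2}\frac{\cos^j\theta\,d\theta}{(1+\cos\theta)^q},
\end{equation}
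where $x=\tan(\theta/2)$. For the $k$th term the three ratios are as follows:
\begin{itemize}
\item The $n_x$ integrals give $I_{k,0}/I_{0,0}=c_k$.
\item The $l_x$ integrals give at least $I_{k,2}/[(1+\tau)I_{0,2}]$. This is because the denominator is $I_{0,2}+\frac43(\tau+\tau^2)$, which is below $(1+\tau)^3I_{0,2}$.
\item The $\xi$ integrals give at least $I_{k,4}/(\gamma I_{0,4})$. Two non-increasing functions are positively correlated (Chebyshev's integral inequality), so dropping $h$ can only lower the ratio. We then rescale $\xi\to\xi/\gamma$, and use the fact that $(1-\xi^2)^4/(1+\xi^2)$ is decreasing.
\end{itemize}
Collecting the factors, \emph{at every boost}
\begin{equation}
\mathcal G\ge1+\frac{E_1^2+E_2^2}{K\gamma^3(1+\tau)}\sum_{k\ge1}c_k\,\mu_k\,a_0^{2k},\qquad
\mu_k=c_k\,\frac{J_{2k+2,2}}{J_{2,2}}\,\frac{J_{2k+4,4}}{J_{4,4}} .
\label{eq:G}
\end{equation}

The $J_{j,q}$ follow from the recursion $J_{j+1,q}=J_{j,q-1}-J_{j,q}$. The starting values are the Wallis integrals $J_{j,0}$, and $J_{0,q}=1,\frac23,\frac7{15},\frac{12}{35}$ for $q=1,\dots,4$. One finds $J_{2,2}=\frac\pi2-\frac43$, $J_{4,4}=\frac\pi2-\frac{32}{21}$ and
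\begin{equation}
\mu_1=0.26692,\qquad\mu_2=0.13555,\qquad\mu_3=0.08522,\qquad\mu_4=0.05983 .
\end{equation}
For the later terms we use $J_{j,q}\ge2^{-q}J_{j,0}$, $J_{j,0}^2\ge\pi/(2j+2)$ and $c_k=2J_{2k,0}/\pi$. These give
\begin{equation}
c_k\mu_k\ge\frac1{256\,J_{2,2}J_{4,4}\,(k+\frac12)(k+2)}>\frac{0.35}{(k+1)(k+2)} .
\label{eq:tail}
\end{equation}
The resulting limits are listed in Table~\ref{tab:sig}. As $p\to\infty$, both $a_0$ and the prefactor in Eq.~\eqref{eq:G} tend to one, and
\begin{equation}
\mathcal G_Z>1+0.2272+0.35/6>1.28 .
\end{equation}

\begin{table}[t]
\centering
\caption{Central modulation $a_0$, and lower limit on the gain in $\mathcal Z^2$ from the angle $\Phi$, for $Z(\ell\ell)H$ against the $Zg^*$ background. The entries at finite $p_T$ keep four terms of Eq.~\eqref{eq:G}.}
\label{tab:sig}
\begin{tabular}{cccccc}
\hline
$p_T(Z)$ [GeV] & 200 & 300 & 400 & 600 & $\infty$\\
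\hline
$a_0$ & 0.68 & 0.81 & 0.88 & 0.94 & 1\\
$\mathcal G_Z$ & $>1.03$ & $>1.08$ & $>1.12$ & $>1.17$ & $>1.28$\\
\hline
\end{tabular}
\end{table}

In this limit the statement becomes stronger in two ways. First, the other tree diagrams for QCD $Z+\bb$ production, including the $gg$ channel, lack the gluon pole in $m_2^2$ and are suppressed by powers of $m_2/p$. Second, only the two interfering terms of Eq.~\eqref{eq:amp} survive, so that without any averaging
\begin{equation}
\rho_B\propto(1+l_x^2)(1+n_x^2)\left[1-r(\xi)\,r(l_x)\,r(n_x)\cos2\Phi\right],\qquad\xi=\tanh(\Delta/2).
\end{equation}
Either azimuth alone then carries no information. The gain is therefore relative to the best analysis which ignores just one of them.

For a $W$ boson at large boost, the two neutrino solutions have the same $\Delta$ and are related by $\phi\to\pi-\phi$. Averaging over them turns $\cos2\Phi$ into $\cos2\phi\cos2\psi$, and replaces $c_k$ by $c_k^2$ in Eq.~\eqref{eq:series}. Keeping four terms, and bounding the fifth with Eq.~\eqref{eq:tail}, gives
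\begin{equation}
\mathcal G_W\ge1+\sum_{k\ge1}c_k^2\mu_k>1+0.0985+0.0020>1.10 .
\end{equation}

These gains multiply those already available at large boost. The lepton polar angle, which is the effect studied in~\cite{gn}, gives a factor $3I_{0,2}=3\pi-8\simeq1.42$ in $\mathcal Z^2$. The momentum sharing of the $b$-quarks gives $\frac43I_{0,0}=\pi/3$. Relative to event counting in bins of $p_T$, as in~\cite{bos}, the total factor against $V+\bb$ is thus above $1.9$ for $ZH$ and $1.64$ for $WH$.

Several effects lie outside this study. Hard real emission, which is large for $W+\bb$ in the absence of a jet veto~\cite{ev}, will partly fill the zero. The leading soft and collinear singularities multiply the vanishing amplitudes, but we have not computed the remainder. Detector resolution will smear both the zero and Eq.~\eqref{eq:kmin}. Any background which is flat in $\Phi$ dilutes $a$, and so does the signal when it is included in the statistical uncertainty. With the top-dominated composition of~\cite{bos}, the integrated gain in $WH$ would be well below $\mathcal G_W$. Finally, a multivariate discriminant supplied with the jet separations and the $W$ transverse mass, as in~\cite{cms23}, is not subject to Eq.~\eqref{eq:ceiling} and may already capture part of the effect. For these reasons our results do not by themselves establish an improvement on the measured significances of~\cite{atlas24,cms23}.

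\section{Conclusions}
\label{sec:conclusions}

The $W+\bb$ background to boosted $WH$ production has an amplitude zero where the decay distribution of the signal is largest. For massless quarks the zero is protected by symmetry at every loop order. At LO, with the $b$-quark mass and the neutrino ambiguity included, it gives a local purity gain of $28-133$ for $p_T(W)=200-600$~GeV. No selection which ignores either decay azimuth can gain more than $3.6$. The LO top background at the same point always contains an additional quark above a calculable transverse momentum.

Integrated over the decay angles, the same correlation improves on the optimal use of the polar angles at every boost when the vector boson is fully reconstructed. At large boost it increases $S^2/B$ against $V+\bb$ by more than 28\% for $ZH$ and 10\% for $WH$, beyond the best polarisation analysis. The angle $\Phi$ requires only the directions of the leptons and of the two $b$-jets or subjets, so it can be added to both resolved and substructure selections. A simulation including real emission and detector effects is needed to find how much of the gain survives.

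\begin{thebibliography}{99}
\bibitem{atlas24} ATLAS Collaboration, JHEP 04 (2025) 075, arXiv:2410.19611.
\bibitem{cms23} CMS Collaboration, Phys. Rev. D 109 (2024) 092011, arXiv:2312.07562.
\bibitem{bdrs} J.~M.~Butterworth, A.~R.~Davison, M.~Rubin and G.~P.~Salam, Phys. Rev. Lett. 100 (2008) 242001.
\bibitem{bos} J.~M.~Butterworth, I.~Ochoa and T.~Scanlon, Eur. Phys. J. C 75 (2015) 366, arXiv:1506.04973.
\bibitem{madmax} T.~Plehn, P.~Schichtel and D.~Wiegand, arXiv:1311.2591.
\bibitem{ring} A.~Buckley, G.~Callea, A.~J.~Larkoski and S.~Marzani, SciPost Phys. 9 (2020) 026.
\bibitem{gn} D.~Gon\c{c}alves and J.~Nakamura, arXiv:1805.06385.
\bibitem{atlas20} ATLAS Collaboration, Eur. Phys. J. C 81 (2021) 178, arXiv:2007.02873.
\bibitem{gk} J.~F.~Gunion and Z.~Kunszt, Phys. Rev. D 33 (1986) 665.
\bibitem{dkr} M.~J.~Duncan, G.~L.~Kane and W.~W.~Repko, Nucl. Phys. B 272 (1986) 517.
\bibitem{cfhl} K.~Cheng, Y.-J.~Fang, T.~Han and M.~Low, arXiv:2502.14065.
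\bibitem{prw} G.~Panico, F.~Riva and A.~Wulzer, Phys. Lett. B 776 (2018) 473.
\bibitem{cmsspin} CMS Collaboration, arXiv:2603.03689.
\bibitem{mss} K.~O.~Mikaelian, M.~A.~Samuel and D.~Sahdev, Phys. Rev. Lett. 43 (1979) 746.
\bibitem{hs} M.~Heyssler and W.~J.~Stirling, Eur. Phys. J. C 4 (1998) 289.
\bibitem{furry} W.~H.~Furry, Phys. Rev. 51 (1937) 125.
\bibitem{cs} J.~C.~Collins and D.~E.~Soper, Phys. Rev. D 16 (1977) 2219.
\bibitem{bm} R.~W.~Brown and K.~O.~Mikaelian, Phys. Rev. D 19 (1979) 922.
\bibitem{mt2w} Y.~Bai, H.-C.~Cheng, J.~Gallicchio and J.~Gu, arXiv:1203.4813.
\bibitem{ev} R.~K.~Ellis and S.~Veseli, Phys. Rev. D 60 (1999) 011501.
\end{thebibliography}

\end{document}
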